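\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\emph{Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mean}{\mathrm{mean}}
\begin{document}
\title{Power mappings of bounded algebraic degree which are PN on large extensions of $\F_p$, $p$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\vspace{0.5cm}
\noindent\textbf{\textit{Abstract}}: Leducq and Zieve determined the PN power mappings $x\mapsto x^m$ of $\F_{p^n}$ with $m\leq p^{n/4}$. We remove the restriction on the size of $m$ and bound only its algebraic degree. For every odd prime $p$ and every $k$, if $n$ is large and prime to $6$, then the PN power mappings of $\F_{p^n}$ of algebraic degree at most $k$ are those of Dembowski--Ostrom and Coulter--Matthews. A digit inequality of Beierle and Beyne forces the digits of $m$ into at most three blocks. We exclude the remaining exponents by finding a stable component of a variety in several variables.
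\vspace{0.5cm}\hrule

\section{Introduction}

Throughout, $p$ is an odd prime and $q=p^n$. We write $\wt(i)$ for the sum of the base $p$ digits of an integer $i\geq0$.

\begin{definition}
A function $\phi:\F_q\to\F_q$ is perfectly nonlinear (PN), or planar, if $x\mapsto\phi(x+a)-\phi(x)$ is bijective for every $a\in\F_q^*$. For $0<m<q$, the algebraic degree of $x\mapsto x^m$ is $\wt(m)$.
\end{definition}

The following examples are conjectured to be the only PN power mappings. We call these exponents \emph{classical}.

\begin{proposition}[\cite{DO,CM}]
The mapping $x\mapsto x^m$ is PN on $\F_q$ if, modulo $q-1$,
\begin{enumerate}
\item $m\equiv p^j(p^l+1)$ with $n/\gcd(n,l)$ odd, or
\item $p=3$ and $m\equiv3^j(3^l+1)/2$ with $\gcd(l,2n)=1$.
\end{enumerate}
\end{proposition}

The conjecture is known for $n=1,2,3$ \cite{Jo,Co,BCV}, for $n=4$ and $p\geq5$ \cite{CL}, and for $n$ a power of $2$ and $p>5$ \cite{BB}. Applied to the prime subfield, the case $n=1$ shows that every PN exponent satisfies
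\begin{equation}\label{cong}m\equiv2\pmod{p-1}.\end{equation}
For general $n$, Leducq \cite{Le} classified the exponents $m\equiv1\pmod p$ which are PN on infinitely many extensions of $\F_p$, and other cases were treated in \cite{HMM}. Zieve completed this work.

\begin{theorem}[\cite{Le,Zi}]\label{LZ}
If $p\nmid m$, $(m-1)^4\leq q$ and $x\mapsto x^m$ is PN on $\F_q$, then $m$ is classical.
\end{theorem}

In characteristic $2$, a statement of this kind misses some of the known almost perfectly nonlinear mappings. For instance, the Welch exponent $2^{(n-1)/2}+3$ has algebraic degree $3$ but size about $\sqrt q$ \cite{Do}. For such exponents the curves used in \cite{Le,Zi} have too large a degree for Weil's bound to apply. We show that no PN family of this kind has been missed when $n$ is prime to $6$, and in particular when $n$ is a large prime.

\begin{theorem}\label{main}
For every odd prime $p$ and every integer $k$ there is an integer $n_0$ with the following property. If $n\geq n_0$, $\gcd(n,6)=1$ and $\wt(m)\leq k$, then $x\mapsto x^m$ is PN on $\F_{p^n}$ if and only if $m$ is classical.
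\end{theorem}

\begin{corollary}
Let $k\geq3$ and let $n$ be prime to $6$ and large in terms of $p$ and $k$. Then $\F_{p^n}$ has a PN power mapping of algebraic degree $k$ if and only if $p=3$ and $\gcd(k-1,2n)=1$. Up to a power of $3$, its exponent is $(3^{k-1}+1)/2$.
\end{corollary}

\begin{proof}
The first classical family has degree $2$. In the second, $l$ only matters modulo $2n$ and up to sign. So we may take $0<l<n$, and the degree is then $l+1$.
\end{proof}

\begin{remark}
We do not prove the full conjecture. The degree is fixed before $n$ grows, and the proof gives no value for $n_0$.
\end{remark}

In Part 2, we attach a group to a sequence of counterexamples and reduce the exponent to five types. In Part 3, we study the equation $(x+1)^m-x^m=(x'+1)^m-x'^m$ near $x=x'$. As in Dobbertin's work \cite{Do}, suitable conjugates of $x$ are treated as independent variables. As in \cite{Le}, the information comes from singular points. In Part 4, we prove Theorem \ref{main}. Part 5 describes what is left when $\gcd(n,6)>1$.

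\section{Blocks of $m$}

Assume that Theorem \ref{main} fails. Then there is a sequence of pairs $(n,m)$ with $n\to\infty$, $\gcd(n,6)=1$, and $m=p^{j_1}+\dots+p^{j_k}$ PN but not classical. We may assume that $k$ is constant and $j_1=0$.

Map $\Z^{k+1}$ to $\Z/n\Z$ by sending the basis to $1,j_1,\dots,j_k$. After passing to a subsequence, each vector is sent to $0$ either for all large $n$ or for only finitely many $n$. Let $H$ be the quotient of $\Z^{k+1}$ by the vectors of the first kind, and let $\tau$ be the class of the first basis vector. For large $n$ we obtain homomorphisms
$$\pi:H\to\Z/n\Z,\qquad\pi(\tau)=1,$$
which are eventually injective on any given finite subset of $H$. In particular, $\tau$ has infinite order and the torsion subgroup of $H$ has order prime to $6$.

Put $\Lambda=H/\Z\tau$. Collecting the terms of $m$ according to their class in $\Lambda$, we get
$$m\equiv\sum_{\lambda\in S}a_\lambda p^{\pi(h_\lambda)}\pmod{q-1}.$$
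Here $S\subset\Lambda$ is finite, $h_\lambda\in H$ lies above $\lambda$, and the $a_\lambda$ are positive integers prime to $p$. None of these data depends on $n$. We write $m=\sum a_\lambda[h_\lambda]$ and call the terms \emph{blocks}. The differences of elements of $S$ generate $\Lambda$, and $\sum a_\lambda\equiv2\pmod{p-1}$ by \eqref{cong}. We are free to translate all the $h_\lambda$ by one element of $H$.

\begin{proposition}\label{types}
The exponent $m$ has one of the types in Table \ref{tab}. If $r=2$, then $e$ is odd. In type II, $a$ and $b$ are odd and coprime, and $(a,b,p^e)\neq(19,1,7^3)$.
\end{proposition}

\begin{table}[h]
\centering
\caption{\label{tab}Possible types of $m$}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Type & $m$ & $H$ & Conditions\\
\hline
Ia & $a+b[\theta]$ & $\langle\tau,\theta\mid r\theta=e\tau\rangle$ & $e>0$, $r\geq3$, $a>1$\\
Ib & $1+b[\theta]$ & same & $e>0$, $r\geq2$, $b>1$\\
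Ic & $a+b[\theta]$ & same & $e=0$, $r\geq5$, $b>1$\\
II & $a+b[\theta]$ & same & $e>0$, $r=2$, $a>1$\\
III & three blocks & $\Z$, with $\tau=4$ & \\
\hline
\end{tabular}
\end{table}

The proof uses Lemmas \ref{digits} to \ref{three} and is completed at the end of this part.

\subsection{A digit inequality}

The next lemma is a form of the degree bound of Beierle and Beyne \cite{BB}. We recall the argument.

\begin{lemma}\label{digits}
Let $x\mapsto x^m$ be PN on $\F_q$. If $f,g\geq0$ are integers, not both zero, and $mf+g\equiv0\pmod{q-1}$, then $\wt(f)+\wt(g)\geq n(p-1)/2$.
\end{lemma}

\begin{proof}
A positive multiple of $q-1$ has weight at least $n(p-1)$, so we may assume that $q-1\nmid f$. Let $\psi$ be the canonical additive character. For $b\neq0$, the sum $W(b)=\sum_x\psi(bx^m+x)$ satisfies $W(b)\overline{W(b)}=q$. Only one prime of $\Q(\zeta_p)$ lies above $p$, so $W(b)$ has $p$-adic valuation $n/2$. If $\omega$ is the Teichm\"uller character, $\sum_{b\neq0}\omega^{-f}(b)W(b)$ is the product of the Gauss sums of $\omega^{-f}$ and $\omega^{-g}$. By Stickelberger's theorem, its valuation is at most $(\wt(f)+\wt(g))/(p-1)$.
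\end{proof}

A function $\xi$ on $H$ is \emph{periodic} if it is invariant under a subgroup of finite index. It then has a mean value. We put
$$D\xi(h)=p\xi(h)-\xi(h-\tau),\qquad(m*\xi)(h)=\sum_\lambda a_\lambda\xi(h-h_\lambda).$$

\begin{lemma}\label{mean}
Let $\xi,\eta:H\to[0,1]$ be periodic. Assume that the values of $D\xi$ and $D\eta$ are nonnegative integers and that those of $m*\xi+\eta$ are positive integers. Then $\mean(\xi+\eta)\geq1/2$.
\end{lemma}

\begin{proof}
Put $A=D\xi$, $B=D\eta$ and $C=m*\xi+\eta$. Then $m*A+B=DC$ and $\mean(A+B)=(p-1)\mean(\xi+\eta)$. Choose a group $H_0$ of periods, of finite index, such that $\tau$ has large order $L$ in $H/H_0$.

If $B$ vanishes on a $\tau$-orbit of $H/H_0$, so does $\eta$. Then $m*\xi>0$ on this orbit, so $m*A$ is not identically zero on it. In each orbit where $A$ is not identically zero, choose one point where $A\geq1$, and let $\delta$ be the indicator of these points. Replace $A$ by $A-\delta$ and $B$ by $B+m*\delta$. The relation $m*A+B=DC$ still holds, the mean changes by $O(1/L)$, and now $B$ vanishes on no orbit. It suffices to show that $\mean(A+B)\geq(p-1)/2$ for these new functions.

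We transfer them to $\Z/n\Z$ by a random tiling, in the spirit of Rokhlin's lemma. Let $T$ consist of $\tau$ and the $h_\lambda$. Given $\epsilon>0$, take a nonempty finite set $F\subset H$ with $\sum_{t\in T}|F\triangle(F+t)|\leq\epsilon|F|$, and then take $n$ large. Choose a uniformly random ordering of $\Z/n\Z$ and, independently, a uniform $h_*\in H/H_0$. For $i\in\Z/n\Z$, let $z(i)$ be the first element of $i-\pi(F)$. Write $i=z(i)+\pi(h)$ with $h\in F$, and let $A_i,B_i,C_i$ be the values of $A,B,C$ at $h_*+h$. The expectation of $A_i+B_i$ is $\mean(A+B)$.

Call $i$ \emph{good} if $z(i-\pi(t))=z(i)$ for all $t\in T$, and let $N$ be the number of bad positions. The expectation of $N$ is at most $\epsilon n$. Put
$$B'_i=pC_i-C_{i-1}-\sum_\lambda a_\lambda A_{i-\pi(h_\lambda)}.$$
Then $m\sum A_ip^i+\sum B'_ip^i\equiv0\pmod{q-1}$. We have $B'_i=B_i$ for good $i$, and $|B'_i|\leq p^\ell$ for all $i$, with $\ell$ independent of $\epsilon$ and $n$.

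Cut $\Z/n\Z$ after each $i$ such that $B_i\geq1$ and $i-\ell,\dots,i$ are good. Any $L+\ell+1$ consecutive good positions contain a cut. On each resulting arc $[i_0,i]$, the integer $\sum_jB'_jp^{j-i_0}$ is positive. Its weight is at most $\sum_jB_j$ if the arc has no bad position. Otherwise its weight is at most $(p-1)(i-i_0+1+\ell)$, which is bounded by a constant times the number of bad positions in the arc. By Lemma \ref{digits},
$$\frac{n(p-1)}2\leq\sum_i(A_i+B_i)+KN,$$
where $K$ depends only on $p$, $L$ and $\ell$. For $K$ large enough this also holds if there is no cut, since then $N\geq n/(L+\ell+1)$. We take expectations and let $\epsilon\to0$.
\end{proof}

We shall also use the following remark. If $\alpha\neq0$ is an element of a finite abelian group, there is a subset $I$ of density at most $2/3$ such that $I\cup(I+\alpha)$ is the whole group.

\subsection{Two blocks}

\begin{lemma}\label{two}
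Let $m=a+b[\theta]$ have two blocks. Then $\gcd(a,b)=1$ and $\Lambda$ is finite. Moreover, the case $p=7$, $a=19$, $b=1$, $2\theta=3\tau$ does not occur.
\end{lemma}

\begin{proof}
Suppose that a prime $l$ divides $a$ and $b$. Take a periodic set $I\subset\Lambda$ of density at most $2/3$ with $I\cup(I+\theta)=\Lambda$. Work in a finite quotient of $H$ on which $I$ is defined and in which $l-1$ divides the order of $\tau$. On each $\tau$-orbit above $I$, choose a point $h$ and put $\xi(h+i\tau)=\{\pm p^{-i}/l\}$. Here braces denote the fractional part, and the sign is chosen so that the mean on the orbit is at most $1/2$. Put $\xi=0$ elsewhere and $\eta=0$. This contradicts Lemma \ref{mean}.

Suppose next that $\Lambda$ is infinite, so that $H=\Z\tau\oplus\Z\theta$. Since $m$ is not classical, $ab>1$. Put $\gamma=-b/a$. We claim that $p$ and $\gamma$ both have odd order modulo infinitely many primes $l$.

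Let $M$ be a large power of $2$ and $\zeta$ a primitive $2M$-th root of unity. Put $K=\Q(\zeta^2)$ and $L=K(p^{1/M},\gamma^{1/M})$. If $\zeta\in L$, Kummer theory gives $p^i\gamma^j=(\zeta w)^M$ with $w\in K$. The totally positive number $y=w\overline w$ satisfies $y^{M/2}=p^i(b/a)^j$. Hence $y$ is rational, and $j$ is even because $M$ is large. Thus $(\zeta w/\sqrt y)^M=1$ and $\sqrt y\in\zeta K$. This is impossible, since $K$ contains every quadratic subfield of $\Q(\zeta)$. So $\zeta\notin L$. By Chebotarev's theorem, infinitely many primes $l$ split completely in $L$ but not in $L(\zeta)$. For these, $(l-1)/M$ is odd and $p,\gamma$ are $M$-th powers modulo $l$, which proves the claim.

For a large such $l$, put $\xi(i\tau+j\theta)=\{\pm p^{-i}\gamma^j/l\}$ and $\eta=0$. The nontrivial group $\langle p,\gamma\rangle\subset\F_l^*$ has sum zero, so $\mean(\xi)$ is a fraction with odd denominator. It is therefore less than $1/2$ for one choice of sign, again contradicting Lemma \ref{mean}.

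In the last case, take functions of period $2\tau$. At $0,\tau,\theta,\theta+\tau$, give $48\xi$ the values $1,7,2,14$ and $48\eta$ the values $15,9,9,15$. The hypotheses of Lemma \ref{mean} hold, but the mean is $3/8$.
\end{proof}

\subsection{Three blocks or more}

\begin{lemma}\label{three}
If $|S|\geq3$, then $|S|=3$ and $\Lambda$ is cyclic of order $4$.
\end{lemma}

\begin{proof}
We use periodic functions $\xi:\Lambda\to\{0,\frac12,1\}$. We put $\eta=1$ where $m*\xi=0$ and $\eta=\{m*\xi\}$ elsewhere, so that Lemma \ref{mean} applies.

Thomass\'e and Yeo \cite{TY} proved that a $4$-uniform hypergraph with $N$ vertices and $N'$ edges has a set of at most $(5N+4N')/21$ vertices meeting every edge. If $|S|\geq4$, apply this to the translates of four elements of $-S$, in a finite quotient of $\Lambda$ where they are distinct. The indicator $\xi$ of the resulting set gives $\eta=0$ and a mean at most $3/7$. So $|S|=3$.

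As $m$ is even, we may write $S=\{0,\gamma,\alpha\}$ with $a_\alpha$ and $a_0+a_\gamma$ even. If $\alpha\notin\Z\gamma$, take a periodic $\gamma$-invariant set $I$ of density at most $2/3$ with $I\cup(I+\alpha)=\Lambda$. Put $\xi=\frac12$ on $I$ and $\xi=0$ elsewhere. Then $\eta=0$ and the mean is at most $1/3$. So $\Lambda=\Z\gamma$.

We now work in $\Z/r\Z$ with $\gamma=1$, where $r=|\Lambda|$ if $\Lambda$ is finite and $r$ is large otherwise. If $\alpha\neq-1,2$, put $\xi=0$ on $\{0,1,2\}$ and $\xi=\frac12$ elsewhere. Then $\eta=\frac12$ at $0$ and $3$ and $\eta=0$ elsewhere, so the mean is $(r-1)/2r$. Hence $S$ consists of three consecutive residues, and $\lceil r/3\rceil$ translates of $S$ cover $\Z/r\Z$. Lemma \ref{mean} gives $\lceil r/3\rceil\geq r/2$, that is, $r=4$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{types}}: Theorem \ref{LZ} excludes a single block. With two blocks, Lemma \ref{two} gives $H=\langle\tau,\theta\mid r\theta=e\tau\rangle$ with $r\geq2$. Exchanging the blocks if necessary, we have $e\geq0$, and $b>1$ if $e=0$. The torsion of $H$ has order $\gcd(r,e)$, which is prime to $6$. So $e$ is odd if $r=2$, and $r\geq5$ if $e=0$. Since $a+b$ is even, the assertions on type II follow from Lemma \ref{two}. With more blocks, the torsion of $H$ embeds in $\Lambda=\Z/4\Z$. It is therefore trivial, and $m$ has type III.\hfill$\Box$

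\section{Components through the diagonal}

From now on, $\Lambda$ is cyclic of order $r$. Let $\A$ be the set of families $x=(x_h)_{h\in H}$ in $\Fb$ such that $x_{h+\tau}=x_h^p$. A choice of representatives for $\Lambda$ identifies $\A$ with affine $r$-space. Another choice changes the coordinates by powers of Frobenius, which does not affect the Zariski topology of $\A$ or $\A^2$. We allow exponents in $\Z[1/p]$.

The group $H$ acts on $\A$ by translating indices. These homeomorphisms commute with the map $\Delta:\A\to\A$ defined by
$$\Delta_h(x)=\prod_\lambda(x_{h+h_\lambda}+1)^{a_\lambda}-\prod_\lambda x_{h+h_\lambda}^{a_\lambda}.$$
We put $\Y=\{(x,x'):\Delta(x)=\Delta(x')\}$. A \emph{nontrivial component} is an irreducible component of $\Y$ other than the diagonal.

\begin{proposition}\label{stable}
No nontrivial component is stable under $H$.
\end{proposition}

\begin{proof}
We use a special case of a theorem of Hrushovski \cite{Hr}, proved geometrically by Varshavsky \cite{Va}. If $X$ is a geometrically irreducible variety over $\F_p$ and $f:X\to X$ is a dominant morphism, then for every large $i$ there is $P\in X(\Fb)$ with $f(P)=\mathrm{Frob}^i(P)$.

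Choose $\theta$ generating $\Lambda$ with $r\theta=e\tau$ and $e\geq0$. In the coordinates $x_0,x_\theta,\dots,x_{(r-1)\theta}$, the element $\tau$ acts as Frobenius and $\theta$ acts as a bijective morphism. For large $n$, the kernel of $\pi$ is infinite cyclic. It has a generator $i\tau-j\theta$ with $0\leq j<r$ and $i\to+\infty$. Apply the theorem to $f=j\theta$ on a stable nontrivial component, with the diagonal removed. We obtain $x\neq x'$, both fixed by $\ker\pi$, with $\Delta(x)=\Delta(x')$. Then $x_h=x_0^{p^{\pi(h)}}$ with $x_0\in\F_q$, and likewise for $x'$. So $(x_0+1)^m-x_0^m=(x_0'+1)^m-x_0'^m$ with $x_0\neq x_0'$, and $m$ is not PN.
\end{proof}

Below, we always use coordinates in which $\Delta$ is polynomial and its Jacobian determinant $J$ is not zero. Suppose that the Jacobian matrix has rank $r-1$ at a point $P$, and write $x'_i=x_i+s_i$. In formal power series at $(P,P)$, we can solve $r-1$ of the equations of $\Y$ for $r-1$ of the $s_i$. If $s$ is the remaining one, the last equation takes the form
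$$s\,G(x,s)=0,\qquad G(x,0)=\text{unit}\cdot J(x).$$

\begin{lemma}\label{local}
Assume that one of the following conditions holds.
\begin{enumerate}
\item $dJ(P)\neq0$.
\item $G=EE'+s^NU$, where $N\geq1$, $U$ is a unit, and $E(x,0)$ vanishes at $P$ with nonzero differential and does not divide $E'(x,0)$.
\end{enumerate}
Then exactly one nontrivial component passes through $(P,P)$. It contains the diagonal copy of every component of $\{J=0\}$ through $P$.
\end{lemma}

\begin{proof}
It suffices to show that $G$ is irreducible. This is clear in the first case. In the second, $E$ and $s$ are part of a system of local coordinates. Suppose that $G=G_1G_2$ with two nonunits. Modulo $E$, each $G_i$ is a unit times a positive power of $s$. Hence $G\in(E,s)^2$, and $E(x,0)$ divides $E'(x,0)$, a contradiction.
\end{proof}

We identify subsets of $\A$ with their diagonal copies in $\A^2$.

\section{Proof of Theorem \ref{main}}

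The three theorems of this part exclude all the types of Table \ref{tab}, and so prove Theorem \ref{main}. In each case we find a component contradicting Proposition \ref{stable}.

For two blocks, we write $x_i$ for $x_{i\theta}$, so that $x_r=x_0^{p^e}$. We put $u_i=(x_i+1)/x_i$, or $x_i=1/(u_i-1)$. The partial derivatives of $\Delta_i=(x_i+1)^a(x_{i+1}+1)^b-x_i^ax_{i+1}^b$ in its two arguments are
$$A_i=ax_i^{a-1}x_{i+1}^b(u_i^{a-1}u_{i+1}^b-1),\qquad B_i=bx_i^ax_{i+1}^{b-1}(u_i^au_{i+1}^{b-1}-1).$$
Thus $J=\prod A_i$ if $e>0$, and $J=\prod A_i\pm\prod B_i$ if $e=0$.

\begin{theorem}
The exponent $m$ is not of type Ia, Ib or Ic.
\end{theorem}

\begin{proof}
Suppose first that $e>0$. Let $P$ be a point where all the $u_i$ are finite and nonzero, $A_0=0$, and no $B_i$ vanishes. Near $(P,P)$, the equations of $\Y$ read $s_{i+1}=E_is_i$, where $E_i(x,0)=-A_i/B_i$ and $s_r=s_0^{p^e}$. Hence
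$$G=E_0E_1\cdots E_{r-1}-s_0^{p^e-1}.$$
We have $dA_0(P)\neq0$ since $p\nmid b$. For $i\neq0$, the characters $u_0^{a-1}u_1^b$ and $u_i^{a-1}u_{i+1}^b$ are independent. So Lemma \ref{local} applies at $P$.

\emph{Type Ia.} Let $Z_i$ be the closure of the identity component of $u_i^{a-1}u_{i+1}^b=1$. For a general $w$, define $P$ by
\begin{equation}\label{point}
(u_0,u_1,u_2)=\bigl(w^{b^2},w^{-b(a-1)},w^{(a-1)^2}\bigr)
\end{equation}
and $u_i=w$ for $3\leq i<r$. Then $P\in Z_0\cap Z_1$. The exponent of $w$ in $u_i^au_{i+1}^{b-1}$ is $b(a+b-1)$ for $i=0$, is $-(a-1)(a+b-1)$ for $i=1$, and is positive otherwise. So no $B_i$ vanishes at $P$. The unique nontrivial component $Y$ through $(P,P)$ contains $Z_0$ and $Z_1$. Now $\tau$ preserves $Z_0$, and $\theta$ carries one of $Z_0,Z_1$ to the other. Hence $\tau Y$ and $\theta Y$ pass through $(P,P)$, and $Y$ is stable.

\emph{Type Ib.} By \eqref{cong}, $b$ is odd and $b\geq2p-1$. For $\zeta\neq1$ with $\zeta^b=1$, put $Z_{i,\zeta}=\{u_{i+1}=\zeta\}$. No $B_i$ vanishes at a general point of $Z_{0,\zeta}\cap Z_{1,\zeta'}$, provided that $\zeta'\neq\zeta$ and, if $r=2$, that $\zeta'\neq\zeta^{p^e}$. These pairs $(\zeta,\zeta')$ form a connected bipartite graph. Indeed, each vertex is joined to more than half of the other side unless $r=2$, $b=5$ and $p=3$. In that case the graph is an $8$-cycle, because $e$ is odd. So one nontrivial component contains all the $Z_{0,\zeta}$ and $Z_{1,\zeta}$, and no other contains any of them. As before, it is stable.

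\emph{Type Ic.} Let $\Gamma'$ be the identity component of the curve $u^av^{b-1}=1$. If $a>1$, let $\Gamma$ be that of $u^{a-1}v^b=1$. If $a=1$, let $\Gamma$ be any of the curves $v=\zeta$, with $\zeta$ as above. Let $T_{ij}\subset\{J=0\}$ be defined by $(u_i,u_{i+1})\in\Gamma$ and $(u_j,u_{j+1})\in\Gamma'$. Since $r\geq5$, the sets $T_{03}$, $T_{13}$ and $T_{14}$ are irreducible.

Take $P_1\in T_{03}\cap T_{13}$ general subject to \eqref{point} if $a>1$, and subject to $u_1=\zeta\neq\zeta'=u_2$ if $a=1$. At $P_1$, both $A_0$ and $A_1$ vanish, $B_3$ vanishes simply, and no other $B_i$ vanishes. So $dJ(P_1)\neq0$. Next take $P_2\in T_{13}\cap T_{14}$ general subject to
$$(u_3,u_4,u_5)=\bigl(z^{(b-1)^2},z^{-a(b-1)},z^{a^2}\bigr).$$
At $P_2$, both $B_3$ and $B_4$ vanish, $A_1$ vanishes simply, and no other $A_i$ vanishes. So $dJ(P_2)\neq0$. By Lemma \ref{local}, one nontrivial component contains $T_{03}$, $T_{13}$ and $T_{14}$ for all choices of $\Gamma$, and no other contains any of them. Since $\tau$ permutes these choices and $\theta$ carries one of $T_{03},T_{14}$ to the other, this component is stable.
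\end{proof}

\begin{theorem}
The exponent $m$ is not of type II.
\end{theorem}

\begin{proof}
Put $b'=bp^e$, so that $\Delta_1=(x_1+1)^a(x_0+1)^{b'}-x_1^ax_0^{b'}$. We look for a curve above whose general point $\Delta$ has exactly one ramified point.

\emph{Step 1: $\Delta$ is finite.} Suppose that, in a valued extension of $\Fb$, we have $|\Delta_0|,|\Delta_1|\leq1$ and $\max|x_i|>1$. If $|x_i|\leq1$ for one $i$, its residue $y$ satisfies $(y+1)^a=y^a$ and $(y+1)^b=y^b$. This is impossible since $\gcd(a,b)=1$. If $|x_0|\geq|x_1|>1$, then $|\Delta_1|=|x_1|^{a-1}|x_0|^{b'}>1$. If $|x_1|>|x_0|>1$, then $|\Delta_0|=|x_0|^{a-1}|x_1|^b>1$. So $\Delta$ is proper, hence finite.

\emph{Step 2: the ramification curves.} Put $g=\gcd(a-1,b)$, $\alpha=(a-1)/g$ and $\beta=b/g$. Then $\alpha$ is even, while $\beta$ and $g$ are odd. Let $\varpi$ and $\varpi'$ be the largest powers of $p$ dividing $\alpha$ and the odd number $b'\beta-a\alpha$ respectively.

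The components of $A_0=0$ are the curves $Z_\omega:u_0^\alpha u_1^\beta=\omega$ with $\omega^g=1$. We parametrize $Z_\omega$ by $u_0=w^\beta$, $u_1=\omega_1w^{-\alpha}$, where $\omega_1^\beta=\omega$ and $\omega_1=1$ if $\omega=1$. On this curve,
$$\Delta_0=x_0^{a-1}x_1^b,\qquad\Delta_1=x_1^ax_0^{b'}\bigl(\omega_1^aw^{b'\beta-a\alpha}-1\bigr).$$
The only zeros of $\Delta_0$ are $w=0$ and $w=\infty$, each of order $g\alpha\beta$. The orders of the poles at the places at infinity are as follows.
$$\begin{array}{|c|c|c|c|}\hline
\text{kind}&\text{place}&\Delta_0&\Delta_1\\\hline
1&u_0=1,\ u_1\neq1&a-1&b'\\
2&u_1=1,\ u_0^b\neq1&b\varpi&a\varpi\\
3&u_1=1,\ u_0\neq1,\ u_0^b=1&b\varpi&a\varpi-\varpi'\\
4&u_0=u_1=1&a-1+b\varpi&a\varpi+b'-\varpi'\\\hline
\end{array}$$
If $\omega\neq1$, there are $\beta$ places of kind 1 and $\alpha/\varpi$ places of kinds 2 and 3. Kind 2 occurs, since $w\mapsto-w$ changes the sign of $u_0^b$. If $\omega=1$, there is one place fewer in total, and $w=1$ is the only place of kind 4.

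The \emph{slope} of a place is the last entry of its row divided by the previous one. The $2$-adic valuation of the slope is negative for kind 1, zero for kind 2, and positive or infinite for kind 3. The components of $A_1=0$ are the images of the $Z_\omega$ under $\theta$, which changes a slope $\rho$ into $p^e/\rho$.

Let $Z=Z_1$ if $g=1$, and let $Z$ be any $Z_\omega$ with $\omega\neq1$ if $g>1$.

\emph{Step 3: $Z\to\Delta(Z)$ is purely inseparable.} Let $K=\Fb(\varphi)$ be the purely inseparable closure of $\Fb(\Delta_0,\Delta_1)$ in $\Fb(w)$. The set $\{0,\infty\}$ is a union of fibres of $\varphi$. So we may assume that either $\varphi=w^j$, or $\varphi$ is a Laurent polynomial with poles of the same order $j$ at $0$ and $\infty$.

In the first case, the $j$-th roots of unity act freely on the places at infinity and preserve the orders of the poles. If $g=1$, they fix the place of kind 4. If $g>1$, then $j$ divides both $\beta$ and $\alpha/\varpi$. So $j=1$, as required. It remains to exclude the second case.

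Suppose that $g=1$. The map $w\mapsto1/w$ sends $x$ to $-1-x$ and $\Delta$ to $-\Delta$. So it acts nontrivially on $K$, and $\varphi(w)+\varphi(1/w)$ is constant. Hence $\varphi(1)=\varphi(-1)$, and these two places, of kinds 4 and 2, have the same slope. This says that $b(b'-\varpi')=a(a-1)$. Therefore $b=1$ and
$$(2a-1)^2=4p^e-4\varpi'+1.$$
By \eqref{cong}, $a>p$, so $e>1$. Luca \cite{Lu} solved the equation $y^2=4p^e-4p^f+1$. Its solutions with $y>0$, $p$ an odd prime, $e>1$ odd and $0\leq f<e$ are
$$(y,p,e,f)=(37,7,3,0),\ (31,3,5,1),\ (559,5,7,1).$$
Since $a$ is odd, we get $(a,b,p^e)=(19,1,7^3)$, which Proposition \ref{types} excludes.

Suppose that $g>1$. The function $1/\Delta_0$ is a polynomial in $\varphi$, and places in one fibre of $\varphi$ have the same slope. So $1/\Delta_0=Q_0(\varphi)Q_1(\varphi)$, where the zeros of the first factor have kind 1 and those of the second do not. Comparing divisors, the squares of these factors are constant multiples of $((u_0-1)^2/u_0)^{a-1}$ and $((u_1-1)^2/u_1)^b$. Put $v=u_1^{1/\varpi}$. Extracting $p$-th roots, we find that
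$$\bigl((u_0-1)^2/u_0\bigr)^{(a-1)/\varpi}\quad\text{and}\quad\bigl((v-1)^2/v\bigr)^b$$
are polynomials in $\varphi$. Their poles have order prime to $p$, so $p\nmid j$ and $\varphi$ has a critical point $w\neq0,\infty$. Both functions are critical there, which forces $u_0=\pm1$ and $u_1=\pm1$. Then $\omega=\pm1$, although $\omega\neq1$ has odd order.

\emph{Step 4: no other component $Z'$ of $\{J=0\}$ has image $\Delta(Z)$.} If $g=1$, then $Z'=\theta Z$. The ratio $\rho$ of the degrees of $\Delta_1$ and $\Delta_0$ on a common image would satisfy $\rho=p^e/\rho$, which is impossible as $e$ is odd.

Let $g>1$. By Steps 1 and 3, $Z'$ has at least as many places at infinity as $Z$, and every slope of $Z$ occurs on $Z'$. The first fact excludes $Z_1$ and $\theta Z_1$. If $Z'=\theta Z_{\omega'}$ with $\omega'\neq1$, the only slope of valuation zero on $Z'$ is $p^eb/a$, which differs from $a/b$. So $Z'=Z_{\omega'}$ with $\omega'\neq1$.

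The function fields of $Z$ and $Z'$ are then purely inseparable over that of $\Delta(Z)$. They have the same degree, since $\Delta_0$ has degree $2g\alpha\beta$ on both. So they coincide, and the parameter of $Z'$ is a constant times $w^{\pm1}$. Matching the places by their slopes gives $(u'_0,u'_1)=(u_0,u_1)^{\pm1}$. The minus sign would change $\Delta$ into $-\Delta$. Hence $Z'=Z$.

\emph{Step 5: monodromy.} We use the classical idea of Jordan sets. Since $\Delta$ is finite and flat, the components of $\Y$ correspond to the orbits of its geometric monodromy group on pairs in the generic fibre. Above a general point of $\Delta(Z)$ there is exactly one ramified point $P$, and $dJ(P)\neq0$. The local monodromy group is therefore transitive on a set $\Sigma$ with $|\Sigma|\geq2$ and fixes every other element of the fibre. By Lemma \ref{local}, all pairs of distinct elements of $\Sigma$ belong to one component $Y$.

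For $h\in H$, the component $hY$ has the same property, with a set $\Sigma'$. After conjugation, we may assume that $\Sigma$ and $\Sigma'$ share a point $x$. If they share two points, then $Y=hY$. Otherwise take $y\in\Sigma\setminus\{x\}$ and $z\in\Sigma'\setminus\{x\}$. We can move $x$ to $y$ while fixing $z$, so $(y,z)\in hY$. We can move $x$ to $z$ while fixing $y$, so $(y,z)\in Y$. Again $Y=hY$, and $Y$ is stable.
\end{proof}

\begin{theorem}
The exponent $m$ is not of type III.
\end{theorem}

\begin{proof}
Here $H=\Z$ and $x_{h+4}=x_h^p$. We write $m=a+b[d]+c[d']$ with $d,d'>0$, where $d$ is the smallest odd number among $d,d'$. Then $d'\equiv\iota d\pmod4$ with $\iota\in\{2,3\}$. Put
$$t=p^{(d'-\iota d)/4},\qquad u_j=\frac{x_{jd}+1}{x_{jd}},\qquad v_j=u_j^au_{j+1}^bu_{j+\iota}^{ct}.$$
For $h=jd$, the equation $\Delta_h(x+s)=\Delta_h(x)$ is polynomial in $z_h,z_{h+d},z_{h+d'}$, where $z_h=s_h/(x_h+1)$. Up to a monomial in $x$, its linear part is
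\begin{equation}\label{lin}
a(v_j-u_j)z_h+b(v_j-u_{j+1})z_{h+d}+c(v_j-u_{j+\iota}^t)z_{h+d'}.
\end{equation}

A \emph{path} is an increasing sequence of integers with steps $d$ or $d'$. We represent each class modulo $4$ by its smallest element reachable from $0$. Then $\Delta$ is polynomial and its Jacobian matrix is triangular. The integer $d$ is a representative and is reached by only one path.

The characters $v_j/u_j$, $0\leq j\leq3$, are independent, because $a-1+bp^{d/4}+cp^{d'/4}$ is a nonzero element of the field $\Q(p^{1/4})$. Let $Z_j$ be the closure of the identity component of $v_j=u_j$. Let $T$ be the identity component of $\{v_0=u_0,\ v_1=u_1\}$, a torus of dimension two.

We compute on $T$ with degree functions $U_j=\deg u_j$ and $V_j=\deg v_j$. These are real numbers subject to $U_{j+4}=p^dU_j$ and
$$(a-1)U_0+bU_1+ctU_\iota=0,\qquad(a-1)U_1+bU_2+ctU_{\iota+1}=0.$$
None of the $U_j$, nor $U_0-U_1$, vanishes identically. So a general point $P$ of $T$ lies in $\A$, and $u_0\neq u_1$, $v_2\neq u_2$, $v_3\neq u_3$ at $P$. We show that Lemma \ref{local} applies at $P$. Since $P\in Z_0\cap Z_1$, and $4$ and $d$ generate $H$, this gives a stable component exactly as in type Ia.

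Solve the equations of classes $2d$ and $3d$ for the unknowns of these classes. By \eqref{lin}, the equation of class $0$ then gives $z_d=Ez_0$, where $E(x,0)$ is a unit times $v_0/u_0-1$. This function has nonzero differential since $p\nmid b$. The equation of class $d$ becomes
$$EE'z_0+\Phi(x,z_0)=0,$$
where $E'(x,0)$ is a unit times $v_1/u_1-1$, and $\Phi$ is obtained by setting $z_d=0$.

It remains to see that $\Phi$ is a unit times a power of $z_0$. Consider the paths which start at $d$ and first return to the classes $\{0,d\}$ at a multiple $h$ of $4$, and keep those for which $h$ is smallest. By repeated substitution, $\Phi$ is divisible by $z_h=z_0^{p^{h/4}}$. The coefficient of this power is the sum of the contributions of these paths in \eqref{lin}, because nonlinear terms have higher order. We must show that this sum is not identically zero on $T$.

Put $R=(v_3-u_4)/(v_3-u_3)$ and
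\begin{align*}
W_1&=(u_1-u_2)\frac{v_2-u_4^t}{v_2-u_2},&W_2&=(u_1-u_3^t)R^t,\\
W_3&=(u_1-u_2)\frac{v_2-u_3}{v_2-u_2}R,&W_4&=u_1-u_4^t.
\end{align*}
Up to nonzero constants, the path with steps $d,d,d$ contributes $W_3$. If $\iota=2$, the paths $d,d'$ and $d',d$ together contribute $W=W_1+W_2$. If $\iota=3$, the single step $d'$ contributes $W=W_4$. All other paths are longer than one of these. So the sum is proportional to $W_3$ if $t>1$. If $t\leq1$, it is proportional to $W+\kappa W_3$, where $\kappa\in\F_p$ is nonzero exactly when $t=1$. There are four cases.

\emph{Case $\iota=2$, $a>1$.} Taking $(U_1,U_2)=(0,1)$ gives $V_3<U_4$, so $R\neq0$. Now take $(U_1,U_2)=(1,0)$. Then $U_3,U_4<0$ and $V_2<\min(U_3,tU_4)$. In particular $W_3\neq0$, and
$$\deg W_1=1+tU_4,\qquad\deg W_2=1+t\deg R,\qquad\deg W_3=1+U_3+\deg R.$$
Since $\deg R\geq\min(0,U_4-U_3)>U_4$, the term $W_2$ has strictly the largest degree in $W+\kappa W_3$.

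\emph{Case $\iota=2$, $a=1$.} With $\rho=b/(ct)$, we have $U_2=-\rho U_1$ and $U_3=\rho^2U_1$, while $U_0$ is free. The character $v_2/u_3$ depends on $u_0$, and $V_3>U_4$ for $(U_0,U_1)=(0,1)$. So $W_3\neq0$.

Let $t\leq1$. By \eqref{cong}, $b\neq c$. As $u_0\to\infty$ with $u_1,u_2,u_3$ fixed, $W+\kappa W_3$ tends to
$$(u_1-u_2)(1-X)+(u_1-u_3^t)(1-X'^t)+\kappa(u_1-u_2)(1-X').$$
Here $X=1/(u_2u_3^b)$ if $c=1$ and $X=0$ otherwise, while $X'=1/(u_3u_5^{ct})$ if $b=1$ and $X'=0$ otherwise. Take $U_1=1$. If $c=1$, then $\rho\geq b\geq2$ and $\deg(u_1X)=1+\rho-b\rho^2<0$. If $b=1$, then $\deg X'^t=-t\rho^2-cp^{d'/2}$. So the only monomials of positive degree in the limit are $u_1$ and $u_3^t$. They are distinct, since $b^2\neq c^2t$. Hence the term $-u_3^t$ does not cancel.

\emph{Case $\iota=3$, $a>1$.} Taking $(U_0,U_1)=(1,0)$ gives $V_2<U_3$, so $v_2\neq u_3$. Now take $(U_0,U_1)=(0,1)$. Then $U_2\leq0$ and $V_3\leq U_3<0=U_4$. So $W_3\neq0$, $\deg R=-U_3$ and $\deg W_4=1$. Up to this point, $a=1$ is also allowed. As $a>1$, we have $U_2<0$, so
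$$\deg W_3\geq1+\min(0,U_3-U_2)-U_3>1.$$
Thus $W_4+\kappa W_3\neq0$.

\emph{Case $\iota=3$, $a=1$.} We have just seen that $W_3\neq0$. Here $U_3=-\rho U_1$ and $U_4=-\rho U_2$. The forms $V_2-U_2$ and $V_3-U_3$ are nonzero multiples of $U_1$ and $U_2$ respectively. On the identity component of $u_1=u_2$, the function $W_3$ is therefore defined and zero, whereas $W_4$ is not zero. Again $W_4+\kappa W_3\neq0$.
\end{proof}

\section{The case where $\gcd(n,6)>1$}

The hypothesis $\gcd(n,6)=1$ was used only to restrict the torsion of $H$ in the proof of Proposition \ref{types}. Without it, the same arguments give the following statement.

\begin{proposition}
Consider a sequence of nonclassical PN exponents of bounded algebraic degree on fields $\F_{p^n}$ with $n\to\infty$. After passing to a subsequence as in Part 2, either $m$ has two blocks and $|\Lambda|\in\{2,3,4\}$, or $m$ has three blocks and $|\Lambda|=4$.
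\end{proposition}

\begin{proof}
Theorem \ref{LZ} and Lemmas \ref{two} and \ref{three} hold for every $n$. Two blocks with $r\geq5$ give type Ia, Ib or Ic, and our treatment of these types for $r\geq5$ does not use the hypothesis.
\end{proof}

We have not excluded these configurations when $H$ has an element of order $2$ or $3$.

\end{document}
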